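# A short proof that sketchable norms embed into $\ell_{1-\varepsilon}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Krauthgamer and Razenshteyn proved that a finite-dimensional normed space with an $s$-bit distance sketch of approximation $D$ embeds linearly into $\ell_{1-\varepsilon}$ with distortion $O(sD/\varepsilon)$. We give a short proof from textbook facts, with the same bound and for protocols with any number of rounds. The idea is that the Hellinger affinity between transcripts on noisy inputs, suitably averaged, is already the characteristic function of the embedding. The method also gives their two theorems on embeddings into $\ell_1$, one of them in a new quantitative form.

## 1. Introduction

Let $X\neq\{0\}$ be a finite-dimensional real normed space, and let $D\ge1$. An *$(s,D)$-protocol* for $X$ is a public-coin communication protocol in which Alice holds $x\in X$, Bob holds $y\in X$, and they exchange $s$ bits in any number of rounds. The last bit is the answer. With probability at least $2/3$, it must be "near" if $\|x-y\|\le1$ and "far" if $\|x-y\|>D$.

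We write $\Pi_r(x,y)\in\{0,1\}^s$ for the transcript when the coins are $r$. The coins come from an arbitrary probability space $R$. We assume only that $r\mapsto\Pi_r(x,y)$ is measurable for each $x,y$. A sketch of size $s$ and approximation $D$ gives an $(s+1,D)$-protocol: Alice sends her sketch and Bob announces the answer.

The following is the main theorem of Andoni, Krauthgamer and Razenshteyn [AKR, Theorem 1.2], with an explicit constant.

**Theorem 1.** *If $X$ has an $(s,D)$-protocol and $0<\varepsilon<1/3$, then $X$ embeds linearly into $\ell_{1-\varepsilon}$ with distortion at most $108\,s(D+1)/\varepsilon$.*

Together with Indyk's sketch for $\ell_p$ [Ind], this characterizes the norms that have sketches of constant size and constant approximation.

### The previous proof

The only earlier proof I know is the one in [AKR]. Khot and Naor [KN] describe it as relying on "a combination of major results from the literature on functional analysis and communication complexity", and recent work such as [GLWYZ] uses the theorem as a black box. That proof has four stages.

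1. It builds a protocol for $\ell_\infty^k(X)$. It then applies the direct-sum theorem of Andoni, Jayram and Pătraşcu [AJP], extended to public coins, to rule out certain Poincaré inequalities on $X$.
2. Duality and compactness give a map into Hilbert space that is controlled at two distance scales.
3. Following [JR], this map is upgraded to a uniform embedding. The upgrade uses Schoenberg's snowflake theorem, a net, Minty's extension theorem for Hölder maps, and symmetrization.
4. A Gaussian kernel, a second symmetrization, Bochner's theorem and tail estimates give the linear embedding.

### What is new

We run the given protocol on inputs perturbed by random subset sums, and read a positive-definite function directly off the transcripts. The perturbation may contain vectors of different lengths. Choosing their multiplicities to be Poisson lets a single separation argument control all distance scales at once. One integral then gives the distortion.

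This removes the product space, the appeal to [AJP], the conversions between coin models, all of stage 3, the Gaussian kernel and the tail estimates. Section 2 is the entire proof.

Several ingredients are borrowed. Lemmas 3 and 4 adapt the cut-and-paste and information arguments of Bar-Yossef, Jayram, Kumar and Sivakumar [BJKS], which also underlie [AJP]. Both lemmas are proved in full here. Random sums and duality appear in [AKR] in a different form. Combining an invariant mean with Bochner's theorem is due to Aharoni, Maurey and Mityagin [AMM].

Section 3, which is not needed for Theorem 1, treats embeddings into $\ell_1$. It recovers [AKR, Theorems 1.3 and 1.4] without the theorems of Zvavitch and Kalton used there. It also improves the unspecified distortion in the second of these to $O(sD)$, which leads to a logarithmic lower bound for the planar Earth Mover's Distance. To my knowledge, these two quantitative statements are new.

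## 2. Proof of Theorem 1

We use four standard facts.

* **Invariant mean** [HR, Theorem 17.5]. On the bounded real functions on an abelian group there is a linear functional $f\mapsto \mathsf M_x f(x)$ that is positive, is translation invariant, and sends $1$ to $1$.
* **Separation.** Give $\mathbb R^X$ the product topology, in which $[0,1]^X$ is compact. A compact convex set and a disjoint closed convex set are strictly separated by a continuous linear functional. Such a functional is a finite linear combination of point evaluations.
* **Bochner's theorem.** Let $\varphi:X\to\mathbb R$ be even, positive definite and continuous at $0$, with $\varphi(0)=1$. Then $\varphi(z)=\mathbb E\cos v(z)$ for some random linear functional $v\in X^*$.
* **Information** (in natural logarithms). If $\xi_1,\dots,\xi_k$ are independent, then $\sum_i I(W;\xi_i)\le H(W)$, by subadditivity of entropy. Also $\mathrm{KL}(Q'\,\|\,Q)\ge\|\sqrt{Q'}-\sqrt Q\|_2^2$, by the inequality $-\ln u\ge1-u$ at $u=\sqrt{Q/Q'}$.

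The embedding will be $z\mapsto v(z)$, for the following random functional $v$.

**Proposition 2.** *If $X$ has an $(s,D)$-protocol, there is a random $v\in X^*$ such that $\psi(z)=\mathbb E[1-\cos v(z)]$ satisfies*
$$\psi(z)\le\min\{1,\,12s\|z\|\}\quad\text{for all }z,\qquad\quad \psi(z)\ge\tfrac13\quad\text{if }\|z\|>D+1 .$$

### 2.1 Transcripts on noisy inputs

Let $T=\{z_1,\dots,z_k\}$ be a finite multiset in $X$, possibly empty. Call $T$ *light* if $\sum_i\|z_i\|\le1$. Write $T\setminus z$ for $T$ with one copy of $z$ removed.

Take independent uniform bits $\alpha_i,\beta_i\in\{0,1\}$, and put
$$U=\sum_i\alpha_iz_i,\qquad V=\sum_i\beta_iz_i,\qquad P^T_{x,y}(r,\tau)=\Pr_{\alpha,\beta}\big[\Pi_r(x+U,\,y+V)=\tau\big].$$
Thus $P^T_{x,y}$ is a probability density on $\Omega=R\times\{0,1\}^s$, with counting measure on the second factor. Hence $f^T_x=\sqrt{P^T_{x,x}}$ is a nonnegative unit vector in $L_2(\Omega)$. Define
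$$\psi_T(z)=\tfrac12\,\mathsf M_x\|f^T_x-f^T_{x+z}\|_2^2=1-\mathsf M_x\langle f^T_x,f^T_{x+z}\rangle\in[0,1].$$

Clearly $\psi_T(0)=0$. By translation invariance, $1-\psi_T(y-y')=\mathsf M_x\langle f^T_{x+y},f^T_{x+y'}\rangle$. So $1-\psi_T$ is even, and it is positive definite because
$$\sum_{i,j}c_ic_j\big(1-\psi_T(y_i-y_j)\big)=\mathsf M_x\Big\|\sum_ic_if^T_{x+y_i}\Big\|_2^2\ge0 .$$

The first lemma uses the correctness of the protocol, and the second uses its length.

**Lemma 3.** *If $T$ is light and $\|z\|>D+1$, then $\psi_T(z)\ge1/3$.*

*Proof.* Fix $x$, put $y=x+z$, and drop the superscript $T$. For fixed $(r,\tau)$, the input pairs that produce the transcript $\tau$ form a product set $A\times B$. Since $U$ and $V$ are independent,
$$P_{a,b}(r,\tau)=\Pr[a+U\in A]\,\Pr[b+V\in B]\qquad\text{for all }a,b\in X.$$
Therefore $P_{x,x}P_{y,y}=P_{x,y}P_{y,x}$ pointwise.

Let $F\subseteq\Omega$ be the set where the answer is "far". We always have $\|U-V\|\le1$. So each of $P_{x,x},P_{y,y}$ gives $F$ mass at most $1/3$, and each of $P_{x,y},P_{y,x}$ gives $\Omega\setminus F$ mass at most $1/3$. By Cauchy–Schwarz,
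$$\langle f_x,f_y\rangle=\int_F\sqrt{P_{x,x}P_{y,y}}+\int_{\Omega\setminus F}\sqrt{P_{x,y}P_{y,x}}\le\frac13+\frac13 .$$
Now apply $\mathsf M_x$. ∎

**Lemma 4.** *Every $T=\{z_1,\dots,z_k\}$, light or not, satisfies $\sum_{i=1}^k\psi_{T\setminus z_i}(z_i)\le3s$.*

*Proof.* Fix $x$ and $r$, and let $W=\Pi_r(x+U,x+V)$. The pairs $\xi_i=(\alpha_i,\beta_i)$ are independent, so
$$\sum_iI(W;\xi_i)\le H(W)\le s\ln2 .$$
Fix $i$. Let $Q$ be the law of $W$, and let $Q_{ab}$ be its law given $\xi_i=(a,b)$. Then
$$I(W;\xi_i)=\frac14\sum_{a,b}\mathrm{KL}(Q_{ab}\,\|\,Q)\ge\frac14\Big(\big\|\sqrt{Q_{00}}-\sqrt Q\big\|_2^2+\big\|\sqrt{Q_{11}}-\sqrt Q\big\|_2^2\Big)\ge\frac18\big\|\sqrt{Q_{00}}-\sqrt{Q_{11}}\big\|_2^2 .$$
By definition, $\sqrt{Q_{00}}=f_x^{T\setminus z_i}(r,\cdot)$ and $\sqrt{Q_{11}}=f_{x+z_i}^{T\setminus z_i}(r,\cdot)$. Sum over $i$, integrate over $r$, and then apply $\mathsf M_x$. This gives $\frac14\sum_i\psi_{T\setminus z_i}(z_i)\le s\ln2$. Finally, $4\ln2<3$. ∎

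### 2.2 Proof of Proposition 2

Let $K\subseteq[0,1]^X$ be the closed convex hull of $\{\psi_T: T\text{ light}\}$. It is nonempty and compact. Every $\psi\in K$ vanishes at $0$, is at least $1/3$ where $\|z\|>D+1$, and has $1-\psi$ even and positive definite. Indeed, these properties pass to convex combinations and pointwise limits.

It suffices to show that $K$ meets the closed convex set
$$C=\{g\in\mathbb R^X:\ g(z)\le12s\|z\|\text{ for all }z\}.$$
Any $\psi\in K\cap C$ is continuous at $0$, so Bochner's theorem applied to $1-\psi$ then gives $v$.

Suppose that $K\cap C=\emptyset$. Then there is a functional $\Lambda(g)=\sum_{z\in Z}w_zg(z)$, with $Z$ finite, such that $\inf_K\Lambda>\sup_C\Lambda$. The supremum is finite, so all $w_z\ge0$, and it equals $12s\sum_zw_z\|z\|$. Some $z\ne0$ has $w_z>0$, since otherwise both sides would be $0$. Rescale so that $\sum_zw_z\|z\|=1/2$. Then
$$\Lambda(\psi_T)>6s\qquad\text{for every light }T. \tag{1}$$

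Now let $T$ contain $N_z$ copies of each $z\in Z$, where the $N_z$ are independent Poisson variables with means $w_z$. Since $\mathbb E\sum_zN_z\|z\|=1/2$, Markov's inequality shows that $T$ is light with probability at least $1/2$. Since $\Lambda(\psi_T)\ge0$ always, (1) gives
$$\mathbb E\,\Lambda(\psi_T)>3s.$$

On the other hand, $w_z\Pr[N_z=j]=(j+1)\Pr[N_z=j+1]$ for all $j\ge0$. Hence $w_z\,\mathbb E\,\psi_T(z)=\mathbb E[N_z\,\psi_{T\setminus z}(z)]$, where the product is read as $0$ when $N_z=0$. Summing over $z$ and using Lemma 4,
$$\mathbb E\,\Lambda(\psi_T)=\mathbb E\sum_{z\in Z}N_z\,\psi_{T\setminus z}(z)\le3s .$$
This is a contradiction. ∎

### 2.3 The embedding

Put $p=1-\varepsilon$ and $L=12s$, and take $v,\psi$ from Proposition 2. A change of variables gives the classical formula
$$\int_0^\infty\frac{1-\cos(ta)}{t^{1+p}}\,dt=c_p|a|^p\qquad(a\in\mathbb R), \tag{2}$$
where $0<c_p<\infty$ whenever $0<p<2$. By Tonelli's theorem, $c_p\,\mathbb E|v(z)|^p=\int_0^\infty\psi(tz)\,t^{-1-p}\,dt$. So for $\|z\|=1$,
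$$\frac{1}{3p(D+1)^p}=\int_{D+1}^\infty\frac{dt}{3t^{1+p}}\ \le\ c_p\,\mathbb E|v(z)|^p\ \le\ \int_0^\infty\frac{\min\{1,Lt\}}{t^{1+p}}\,dt=\frac{L^p}{p\varepsilon}.$$
The linear map $z\mapsto v(z)$ therefore embeds $X$ into $L_p$ with distortion at most
$$L(D+1)(3/\varepsilon)^{1/(1-\varepsilon)}<108\,s(D+1)/\varepsilon .$$
The last inequality holds because $(3/\varepsilon)^{\varepsilon/(1-\varepsilon)}$ increases strictly on $(0,1/3]$ and equals $3$ at $1/3$.

It remains to pass from $L_p$ to $\ell_p$. Since $X$ is finite-dimensional, $\mathbb E\|v\|_*^p<\infty$. So for every $\delta>0$ there is a random functional $v'$ with finitely many values and $\mathbb E\|v-v'\|_*^p\le\delta$. As $p\le1$,
$$\big|\,\mathbb E|v(z)|^p-\mathbb E|v'(z)|^p\,\big|\le\delta\qquad\text{whenever }\|z\|=1.$$
Let $v'$ take the values $u_j$ with probabilities $q_j$. For small enough $\delta$, the map $z\mapsto(q_j^{1/p}u_j(z))_j$ is the required embedding into $\ell_p$. This proves Theorem 1. ∎

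## 3. Embeddings into $\ell_1$

Let $\ell_1^m(X)$ denote $X^m$ with the norm $\sum_i\|x_i\|$.

**Theorem 5.** *Let $n=\dim X$ and $m\ge1$. If $\ell_1^m(X)$ has an $(s,D)$-protocol, then $X$ embeds linearly into $\ell_1$ with distortion*
$$O\!\left(sD\,\frac{\log(2mn)}{\log(2m)}\right).$$

The case $m=1$ is [AKR, Theorem 1.3].

For [AKR, Theorem 1.4], consider a family of spaces that all have $(s,D)$-protocols, and suppose that the $\ell_1$-sum of any two members embeds isometrically into a member. By induction, $\ell_1^m(X)$ has an $(s,D)$-protocol for every member $X$ and every $m$. Taking $m=n$ gives distortion $O(sD)$. The argument in [AKR], through Kalton's theorem [Kal], shows only that the distortion is bounded.

*Proof of Theorem 5.* Put $L=12s$ and $\Delta=D+2$. Proposition 2 for $\ell_1^m(X)$ gives a random functional $(x_1,\dots,x_m)\mapsto\sum_iv_i(x_i)$. Let $v=v_J$, where $J$ is an independent uniform index. Fix a unit vector $x\in X$, and for $t\ge0$ let
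$$\theta(t)=\mathbb E[1-\cos v(tx)].$$
Applying the proposition to vectors with one nonzero coordinate gives $\theta(t)\le\min\{1,Lt\}$.

*A lower bound on many scales.* Let $\Delta/m\le t\le2\Delta$ and $k=\lceil\Delta/t\rceil$. Then $k\le m$ and $k\le2\Delta/t$. Place $\pm tx$, with independent uniform signs, in a uniformly random set $S$ of $k$ coordinates, and $0$ elsewhere. The resulting vector has norm $kt>D+1$. Averaging the lower bound of Proposition 2 over the signs and over $S$ gives
$$\frac13\le\mathbb E\Big[1-\prod_{i\in S}\cos v_i(tx)\Big]\le\mathbb E\sum_{i\in S}\big(1-\cos v_i(tx)\big)=k\,\theta(t).$$
Here we used $1-\prod a_i\le\sum(1-a_i)$ for $a_i\in[-1,1]$, which follows by telescoping. Thus
$$\theta(t)\ge\frac t{6\Delta}\qquad\text{for }\Delta/m\le t\le2\Delta. \tag{3}$$

*Truncation.* If $|b|\ge a>0$, the average of $1-\cos(tb)$ over $t\in[0,2/a]$ is at least $1/2$. Hence every unit vector $x$ satisfies
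$$\Pr[|v(x)|\ge a]\le a\int_0^{2/a}Lt\,dt=\frac{2L}a.$$
Take an Auerbach basis $e_1,\dots,e_n$, that is, a basis of unit vectors whose coordinate functionals have norm one. Then $\|v\|_*\le\sum_j|v(e_j)|$. Put $B=48Lmn^2$, and let $G$ be the event $\|v\|_*\le B$. A union bound gives $\Pr[G^c]\le2Ln^2/B=1/(24m)$.

*The embedding.* Let $g(t)=\mathbb E[(1-\cos v(tx))\mathbf 1_G]$. Then $g(t)\le\min\{B^2t^2,Lt,1\}$ for all $t\ge0$. On the interval in (3),
$$g(t)\ge\theta(t)-\frac1{12m}\ge\frac t{12\Delta}.$$
By (2) with $p=1$, we have $c_1\mathbb E|v(x)\mathbf 1_G|=\int_0^\infty g(t)t^{-2}\,dt$. Splitting this integral at $L/B^2$ and $1/L$ for the upper bound, we get
$$\frac{\ln(2m)}{12\Delta}\le c_1\,\mathbb E|v(x)\mathbf 1_G|\le2L\big(1+\ln(48mn^2)\big).$$
So $x\mapsto v(x)\mathbf 1_G$ embeds $X$ into $L_1$ with the stated distortion. Pass to $\ell_1$ as in Section 2.3. ∎

### The Earth Mover's Distance

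Let $\mathrm{EMD}_N$ be the space of real functions on $\{1,\dots,N\}^2$ with sum zero. Its norm is the least cost of transporting the positive part to the negative part, under the $\ell_1$ ground distance.

It was shown in [AKR] that $s$ and $D$ cannot both stay bounded for $\mathrm{EMD}_N$, but no rate was obtained. We get a rate from a theorem of Gartland and Ostrovskii [GO, Theorem 1.1]: every embedding of $\mathrm{EMD}_k$ into $L_1$ has distortion $\Omega(\log k)$.

**Corollary 6.** *For $N\ge4$, every $(s,D)$-protocol for $\mathrm{EMD}_N$ has $sD=\Omega(\log N)$.*

*Proof.* Let $k=\lfloor\sqrt N\rfloor$. Place $x_1,\dots,x_k\in\mathrm{EMD}_k$ in $k$ consecutive $k\times k$ blocks along the diagonal of the grid, and call the result $x$. Clearly $\|x\|\le\sum_i\|x_i\|$.

Let $\pi_i$ be the nearest-point map onto the $i$th block. It collapses each other block to a point, so it pushes $x$ forward to $x_i$. The blocks have disjoint projections on each axis, so $\sum_i\|\pi_i(a)-\pi_i(b)\|_1\le\|a-b\|_1$ for all grid points $a,b$. Pushing an optimal transport plan for $x$ through each $\pi_i$ therefore gives $\sum_i\|x_i\|\le\|x\|$.

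Thus $\ell_1^k(\mathrm{EMD}_k)$ embeds isometrically into $\mathrm{EMD}_N$. Theorem 5, with $m=k$ and $n=k^2-1$, embeds $\mathrm{EMD}_k$ into $\ell_1$ with distortion $O(sD)$. Now apply [GO]. ∎

Using the earlier bound of Naor and Schechtman [NS] in place of [GO] gives $sD=\Omega(\sqrt{\log N})$. Corollary 6 is tight when $s$ is a sufficiently large constant: compose the embedding into $\ell_1$ with distortion $O(\log N)$ [Cha, IT] with the sketch of [Ind].
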